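\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\operatorname{rk}}

\title[QK and GV in arbitrary dimension]{Quantum $K$-invariants and Gopakumar--Vafa invariants of Calabi--Yau manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the formula of Jockers--Mayr and Garoufalidis--Scheidegger, proved for threefolds by Chou and Lee, to Calabi--Yau manifolds of every dimension $n\ge3$. The small $K$-theoretic $J$-function is an explicit polynomial of degree at most $n-2$ in the genus zero Gopakumar--Vafa invariants, and this bound is optimal. For fourfolds we obtain a closed formula, which becomes linear with integer coefficients once meeting invariants are introduced.
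\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Relating enumerative invariants on Calabi--Yau manifolds}
Rational curves on a Calabi--Yau manifold $X$ of dimension $n\geq3$ can be counted by integers in two ways. The \emph{Gopakumar--Vafa invariants} (GV) are extracted from Gromov--Witten invariants (GW) by the multiple cover formula of Klemm and Pandharipande \cite{KP},
\begin{equation}\label{e:gv}
\sum_{\beta}\langle\phi_1,\dots,\phi_k\rangle^H_{0,k,\beta}\,Q^\beta
=\sum_\beta\sum_{r\ge1}r^{k-3}\,\GV_\beta(\phi_1,\dots,\phi_k)\,Q^{r\beta}.
\end{equation}
They are integers for integral classes $\phi_i$, by Ionel and Parker \cite[Theorem~9.2]{IP}. The \emph{quantum $K$-invariants} (QK) of Givental and Lee (see \cite{Lee}) are integers because they are Euler characteristics.

For the quintic threefold, Jockers--Mayr \cite{JM1} and Garoufalidis--Scheidegger \cite{GS} conjectured that the small $J$-function of quantum $K$-theory is an explicit linear function of the GV invariants. Chou and Lee proved this \emph{JMGS formula} in \cite{CL1}. In \cite{CL2} they extended it to all Calabi--Yau threefolds and to several marked points.

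Less is known when $n>3$. Examples are discussed in \cite[\S8]{JM2}. Chou \cite{Ch} found linear relations for invariants without cotangent lines whose insertions have the largest degree permitted by the virtual dimension. For the small $J$-function, these give the leading nontrivial component at $q=0$. We determine all components, for all $q$.

\begin{mainthm}
Let $X$ be a projective Calabi--Yau manifold of dimension $n\ge3$.
\begin{enumerate}
\item Every genus zero quantum $K$-invariant of $X$ is a polynomial of degree at most $n-2$ in the GV invariants. The small $J$-function is obtained, in all curve classes at once, by applying an explicit map $n-2$ times.
\item For no $n$ can the degree $n-2$ be lowered. In particular, a linear multiple cover formula exists only for $n=3$.
\item The components of the small $J$-function in $H^4(X)$ and $H^6(X)$ are given by closed formulas, which for $n=3$ are the JMGS formula.
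\item For $n=4$ the entire small $J$-function is given by a closed formula. It is linear, with integer coefficients, in a system of integers built from the GV invariants and the meeting invariants of \cite{KP}.
\end{enumerate}
\end{mainthm}

For $n\geq5$ the components beyond $H^6(X)$ are computed by (1), but we do not obtain a form of them whose coefficients are visibly integers.

\subsection{Contents of the paper}
The precise statements are in Section~\ref{s:1}. Section~\ref{s:2} recalls our main tool, the adelic characterization of Givental and Tonita \cite{GT}. It constrains the poles of the $J$-function at each root of unity in terms of big quantum cohomology at an unknown point $\tau$, and it determines the $J$-function by induction on the curve class. We solve these constraints on a Calabi--Yau manifold. The point $\tau$ is fixed by the decay of the $J$-function at $q=\infty$, and the induction on the curve class is replaced by a finite induction on cohomological degree. This is done in Section~\ref{s:3}. Several elementary identities are proved in Section~\ref{s:4}, and the appendix settles a point of normalization.

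\section{GW, GV, QK and the JMGS formula in dimension $n$}\label{s:1}

\subsection{Gromov--Witten invariants}
Unless stated otherwise, $X$ is a smooth complex projective variety of dimension $n\ge3$ with $c_1(X)=0$. Put $H=H^{\rm even}(X,\mathbb C)$, $\F^p=\bigoplus_{j\ge p}H^{2j}(X)$ and $c_2=c_2(X)$. A numerical subscript $j$ on an $H$-valued series denotes its component in $H^{2j}(X)$. The letters $\alpha,\beta$ run over nonzero effective classes in $H_2(X,\mathbb Z)/\text{torsion}$, and $r,s,t$ run over positive integers. Fix an ample class $D$, write $|\beta|=D\cdot\beta$, and let $\theta$ be the derivation $\theta Q^\beta=|\beta|Q^\beta$.

For $\tau\in H$ define operators $G_\tau$, $R_\tau$ and $S_\tau=e^{-\tau/z}+R_\tau$ by
\begin{align*}
\int_X\phi'\,G_\tau\phi&=\sum_{\beta,k}\frac{Q^\beta}{k!}\langle\phi',\phi,\tau,\dots,\tau\rangle^H_{0,k+2,\beta},\\
\int_X\phi'\,R_\tau\phi&=\sum_{\beta,k}\frac{Q^\beta}{k!}\Big\langle\frac{\phi'}{-z-\psi},\phi,\tau,\dots,\tau\Big\rangle^H_{0,k+2,\beta}.
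\end{align*}
By the string equation, $S_01=1+\sum_{j\ge2}(-z)^{-j}Z_j$, where
\[
Z_j=\sum_\beta Q^\beta\,\ev_*\big(\psi^{j-2}\cap[\M_{0,1}(X,\beta)]^{\vir}\big).
\]

\subsection{Gopakumar--Vafa and meeting invariants}
We take \eqref{e:gv} as the definition of $\GV_\beta$. Let $\GV_\beta[\phi_1,\dots,\phi_k]\in H$ be the class whose pairing with $\phi$ is $\GV_\beta(\phi,\phi_1,\dots,\phi_k)$. Then
\begin{equation}\label{e:G}
G_\tau\phi=\sum_{\beta,r}\sum_{k\ge0}\frac{r^{k-1}}{k!}\,\GV_\beta[\phi,\underbrace{\tau,\dots,\tau}_{k}]\,Q^{r\beta}.
\end{equation}
We abbreviate $\nu_\beta=\GV_\beta[\ ]\in H^4(X)$ and $N_\beta\phi=\GV_\beta[\phi]$.

Define classes $M_{\alpha,\beta}$, $e_\beta$, $\lambda_\beta$ in $H^6(X)$, by induction on the degree, through
\begin{align}
M_{\alpha,\beta}&=N_\alpha\nu_\beta+M_{\alpha,\beta-\alpha}+M_{\alpha-\beta,\beta}+M_{\beta,\alpha-\beta}-\delta_{\alpha\beta}\,e_\beta,\label{e:M}\\
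e_\beta&=2\sum_{\alpha+\alpha'=\beta}M_{\alpha,\alpha'}-N_\beta c_2,\label{e:e}\\
|\beta|^2\lambda_\beta&=N_\beta D^2-2|\beta|D\nu_\beta+\sum_{\alpha+\alpha'=\beta}|\alpha'|^2M_{\alpha,\alpha'}.\label{e:lambda}
\end{align}
Here $M$ is zero unless both indices are nonzero and effective. These rules are modeled on those of Klemm--Pandharipande \cite{KP} and Cao--Toda \cite{CT} for $n=4$, and of Pandharipande--Zinger \cite{PZ} for $n=5$. Informally, $M_{\alpha,\beta}$ is swept out by the curves of class $\alpha$ that meet a curve of class $\beta$, and $\lambda_\beta$ is a GV invariant with one $\psi$-class.

If $n=4$, identify $H^6(X)$ with $H_2(X)$. The divisor equation gives $N_\alpha\phi=(\nu_\alpha\cdot\phi)\alpha$ for $\phi\in H^4(X)$. By induction, $M_{\alpha,\beta}=m_{\alpha,\beta}\,\alpha$ and $e_\beta=\varepsilon_\beta\,\beta$, where
\begin{equation}\label{e:KP}
\begin{split}
m_{\alpha,\beta}&=\nu_\alpha\cdot\nu_\beta+m_{\alpha,\beta-\alpha}+m_{\alpha-\beta,\beta}-\delta_{\alpha\beta}\,\varepsilon_\beta,\\
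\varepsilon_\beta&=\sum_{\alpha+\alpha'=\beta}m_{\alpha,\alpha'}-\nu_\beta\cdot c_2 .
\end{split}
\end{equation}
The symmetric numbers $m_{\alpha,\beta}$ are the \emph{meeting invariants} of \cite{KP}.

\subsection{Quantum $K$-invariants}
We identify $K^0(X)\otimes\mathbb C$ with $H$ by the Chern character. For a Laurent polynomial $\mathbf t(q)$ with formal coefficients in $K^0(X)$, the $J$-function is
\[
J^K(\mathbf t)=1-q+\mathbf t(q)+\sum\frac{Q^\beta}{k!}\,\ev_{1*}\Big(\frac{\OO^{\vir}}{1-qL_1}\prod_{i=2}^{k+1}\ev_i^*\mathbf t(L_i)\Big).
\]
This sum runs over all spaces $\M_{0,k+1}(X,\beta)$, including those of degree zero. Its coefficients are rational functions of $q$ that are regular at $0$ and vanish at $\infty$. We study the normalized small $J$-function
\[
f=\frac{J^K(0)}{1-q}.
\]
Thus $f$ is regular at $q=0$, and $f=1+O(q^{-2})$ at $q=\infty$.

\subsection{The formula in dimension $n$}
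Let $\zeta$ be a root of unity. Its order is always denoted by $m$, and we expand near $\zeta$ by putting $q=\zeta e^z$. For a Laurent series $A$ in $z$, let $[A]_\zeta$ be the rational function of $q$ that has the same principal part at $\zeta$, has no other pole, and vanishes at $\infty$.

Let $\Psi^m$ be the ring endomorphism of $H(\!(z)\!)[\![Q]\!]$ that acts by $m^j$ on $H^{2j}(X)$ and by
\[
Q^\beta\mapsto Q^{m\beta},\qquad z\mapsto m^2z .
\]
It acts on operators by the rule $\Psi^m(A)\Psi^m(\phi)=\Psi^m(A\phi)$. For a series $F=O(Q)$ of rational functions vanishing at $q=\infty$, put
\begin{equation}\label{e:glue}
\rho(F)=\lim_{q\to\infty}qF,\qquad \G(F)=F+\sum_{k\ge1}\frac{\Psi^k\rho(F)}{k(1-q^k)} .
\end{equation}

The Chern classes enter through the following two expressions, in which $x$ runs over the Chern roots of $T_X$ and $B_k$ are the Bernoulli polynomials:
\begin{align*}
\tau_X&=-\sum_x\int_0^x\log\frac{1-e^{-y}}{y}\,dy\ \in\F^2,\\
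U_\zeta&=\exp\sum_x\sum_{l=1}^m\sum_{k\ge1}\frac{(-1)^kB_k(l/m)}{k!}(mz)^{k-1}\big(\gamma_l^{(k-1)}(x)-\gamma_l^{(k-1)}(0)\big).
\end{align*}
Here $\gamma_l(x)=\log\frac{1-\zeta^le^{-x}}{1-\zeta^l}$ for $l<m$, and $\gamma_m(x)=\log\frac{1-e^{-x}}x$. The GV invariants enter through \eqref{e:G} and the operator
\begin{equation}\label{e:T}
T_\tau=\sum_{k\ge0}T^{(k)},\qquad T^{(0)}=1,\quad T^{(k+1)}=(z\theta-\operatorname{ad}_D)^{-1}\big((\theta G_\tau)\,T^{(k)}\big).
\end{equation}
A series in $Q$ is substituted for $\tau$ only after \eqref{e:T} has been evaluated.

Given a pair $(\tilde f,\sigma)$ with $\tilde f=1+O(Q)$ and $\sigma=O(Q)$ in $H[\![Q]\!]$, put
\begin{equation}\label{e:A}
\begin{split}
C_\zeta(\sigma)&=U_\zeta^{-1}\,\Psi^m\big(T_{\tau_X+\sigma}\,e^{\sigma/z}\big)\,U_\zeta,\\
A_\zeta&=\big(1-C_\zeta(\sigma)\big)\tilde f+\Psi^m(\sigma/z),\qquad F=\sum_\zeta[A_\zeta]_\zeta .
\end{split}
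\end{equation}
Only roots of order at most $|\beta|$ contribute to the coefficient of $Q^\beta$. Define
\[
\Theta(\tilde f,\sigma)=\Big(1+\G(F),\ \sum_{k\ge1}\frac{\Psi^k\rho(F)}{k^2}\Big).
\]

By a \emph{multiple cover formula of degree $p$} for an invariant of class $\beta$ we mean a linear combination of products of at most $p$ GV invariants, where the classes $\beta_i$ in each product satisfy $\beta=\sum r_i\beta_i$ for some positive integers $r_i$. The coefficients may depend on these classes, the insertions, the cohomology ring, the Chern classes and $D$.

\begin{theorem}\label{t:A}
The series $f$ is the first entry of $\Theta^{n-2}(1,0)$. Every genus zero quantum $K$-invariant of $X$, with any number of marked points and descendants, is given by a multiple cover formula of degree $n-2$.
\end{theorem}

\begin{theorem}\label{t:B}
For every $n\ge3$ there are a projective Calabi--Yau $n$-fold and a class $\beta$ such that $Q^\beta$ occurs in $J^K(0)$, but $\beta$ is not a sum of positive multiples of fewer than $n-2$ classes that carry nonzero GV invariants.
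\end{theorem}

\subsection{Closed formulas}
We use the rational functions
\begin{gather*}
h_r=\frac1{1-q^r},\qquad \wp_r=\sum_{k\ge0}kq^{rk},\qquad \wp'_r=\sum_{k\ge0}k^2q^{rk},\\
a_r=\wp_r+rh_r,\qquad b_r=r^2h_r-\wp'_r,\qquad d_r=\frac{\wp_r+r^2h_r}2+\wp_r\sum_{s<r}h_s .
\end{gather*}
Set $w_{r,s}=q^rh_rh_sh_{r-s}$ for $r>s$, $w_{r,r}=ra_r$, and $w_{r,s}=0$ for $r<s$. Let $g=\gcd(r,s)$, and let $\iota$ be the inverse of $r/g$ modulo $s/g$ with $1\le\iota\le s/g$. Summing over the $(i,j)\in\mathbb Z^2$ with $0\le j<r$ and $ri+sj\ge0$, put
\[
u_{r,s}=\sum i\,q^{ri+sj}+g^2\iota\,h_g,\qquad
v_{r,s}=\sum i(i+s)\,q^{ri+sj}+g^3\iota\Big(\frac sg-\iota\Big)h_g .
\]

\begin{theorem}\label{t:C}
For every $n\geq3$ we have $f_0=1$, $f_1=0$ and
\begin{align*}
f_2&=\sum_{\beta,r}\nu_\beta\,a_r\,Q^{r\beta},\\
f_3&=\sum_{\beta,r}\Big(e_\beta\,d_r-\frac12\lambda_\beta\,b_r\Big)Q^{r\beta}
+\sum_{\alpha,\beta,r,s}\big(N_\alpha\nu_\beta\,u_{r,s}-M_{\alpha,\beta}\,w_{r,s}\big)Q^{r\alpha+s\beta}.
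\end{align*}
\end{theorem}

If $n=3$, then $N_\beta$ kills $H^4(X)$. Hence $M=e=0$, $\nu_\beta=\GV_\beta\,\beta$ and $\lambda_\beta=-2\GV_\beta[\mathrm{pt}]$, and the theorem reads
\[
f=1+\sum_{\beta,r}\GV_\beta\,\big(a_r\,\beta+b_r[\mathrm{pt}]\big)Q^{r\beta}.
\]
This is the JMGS formula. To recover the form in \cite{CL1}, note that on the quintic, with $P=\OO(-1)$, one has $5[\mathrm{line}]=(1-P)^2+(1-P)^3$ and $5[\mathrm{pt}]=(1-P)^3$.

For $n=4$ the only remaining component is determined by $\chi(X,f)$.

\begin{theorem}\label{t:D}
If $n=4$, then
\begin{align*}
\chi(X,f-1)={}&-\frac12\sum_{\beta,r}(\nu_\beta\cdot c_2)\Big(rb_r+\binom{r+1}3h_r\Big)Q^{r\beta}\\
&+\sum_{\alpha,\beta,r,s}(\nu_\alpha\cdot\nu_\beta)\Big(\frac12a_ra_s-\wp_r\wp_s-v_{r,s}\Big)Q^{r\alpha+s\beta}.
\end{align*}
\end{theorem}

For $n=4$ and $E\in K^0(X)$, put
\[
\chi_\beta(E)=\nu_\beta\cdot\ch_2E+\tfrac12(e_\beta-\lambda_\beta)\cdot c_1E+\tfrac12\varepsilon_\beta\rk E .
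\]
This imitates Riemann--Roch on a surface ruled by the curves of class $\beta$.

\begin{corollary}\label{c:E}
Let $n=4$. The numbers
\[
\chi_\beta(E),\quad \chi_\beta(\OO),\quad\lambda_\beta\cdot c_1E,\quad m_{\alpha,\beta},\quad\tfrac12m_{\beta,\beta}
\]
are integers, and every coefficient of $\chi(X,E\otimes(f-1))$ is a linear combination of them with integer coefficients. In particular, $m_{\beta,\beta}$ and $\GV_\beta(c_2)$ are even.
\end{corollary}

\begin{example}
Setting $q=0$ in Theorem~\ref{t:D} gives $\chi(\M_{0,0}(X,\beta),\OO^{\vir})$. On the sextic fourfold, $D^4=6$, $c_2=15D^2$, $\GV_1(D^2)=60480$ and $\GV_2(D^2)=440884080$ \cite{KP}. We obtain $-453600$ in degree one and $-3005893800$ in degree two. The first number agrees with $\chi(\OO)$ of the curve of lines, which has degree $60480$ and canonical bundle $\OO(15)$.
\end{example}

\section{Review of Givental's framework}\label{s:2}

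\subsection{The fundamental solution}
For any smooth projective $X$, the adjoint of $S_\tau(-z)$ is $S_\tau(z)^{-1}$. The quantum differential equation and the divisor equation give
\begin{equation}\label{e:qde}
(D-z\theta)S_\tau=S_\tau\circ(D+\theta G_\tau),
\end{equation}
where $D+\theta G_\tau$ is quantum multiplication by $D$; see \cite{Gi96}. Therefore $T=S_\tau^{-1}e^{-\tau/z}$ satisfies $(z\theta-\operatorname{ad}_D)T=(\theta G_\tau)T$ and $T=1+O(Q)$. Comparison with \eqref{e:T} shows that
\begin{equation}\label{e:ST}
S_\tau=e^{-\tau/z}\,T_\tau^{-1}.
\end{equation}

On a Calabi--Yau $n$-fold, $\M_{0,k}(X,\beta)$ has virtual dimension $n-3+k$. We use two consequences for classes $\phi_i\in H^{2j_i}(X)$.
\begin{enumerate}
\item[(V1)] $\GV_\beta[\phi_1,\dots,\phi_k]$ lies in $H^{2j}(X)$, where $j=2+\sum(j_i-1)$. It vanishes unless all $j_i\ge1$ and $j\le n-1$.
\item[(V2)] Let $p=\sum\max(j_i-1,0)$. A term of $R_\tau\phi$ with inputs $\phi_1,\dots,\phi_k$ lies in $\F^{p+2}$. It vanishes if $p>n-3$.
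\end{enumerate}
The vanishing in (V1) is the fundamental class axiom. For (V2), forget the inputs with $j_i\le1$ (and, for the second assertion, the output as well) and count dimensions on the smaller moduli space. This argument is taken from \cite[\S4]{CL1}.

\subsection{The adelic characterization}
Put $\Gamma_\zeta=e^{-\Psi^m(\tau_X/z)}U_\zeta$. Up to a scalar factor, this is the Euler--Maclaurin asymptotic expansion at $q=\zeta e^z$ of
\begin{equation}\label{e:Gamma}
\prod_x\ \frac{\prod_{l\ge1}(1-e^{-x}q^l)}{\prod_{l\ge1}(x-lmz)} .
\end{equation}
Indeed, after grouping the factors by $l$ modulo $m$, one has to expand
\[
\sum_{j\ge0}\gamma_l(x-lz-jmz)\sim\sum_{k\ge0}\frac{(-1)^kB_k(l/m)}{k!}(mz)^{k-1}\gamma_l^{(k-1)}(x),
\]
where $\gamma_l^{(-1)}=\int_0^x\gamma_l$. Since $\sum_l\gamma_l(x)=\log\frac{1-e^{-mx}}{mx}$, the terms with $k=0$ add up to $-\Psi^m(\tau_X/z)$.

Write $f(\mathbf t)=J^K(\mathbf t)/(1-q)$ and $\mathcal H_+=H[\![z]\!][\![Q,\mathbf t]\!]$. Elements of $\mathcal H_+$ are called \emph{regular}.

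\begin{theorem}[{\cite[\S\S5--8]{GT}; see also \cite[Theorem~1]{Gi20}}]\label{t:GT}
Let $X$ be a smooth projective variety. The poles of $f(\mathbf t)$ in $\mathbb C^*$ are roots of unity. There is $\tau(\mathbf t)\equiv\tau_X$ modulo $(Q,\mathbf t)$ such that the expansions at $1$ and at $\zeta\ne1$ satisfy
\[
\Gamma_1f(\mathbf t)\in S_{\tau(\mathbf t)}\,\mathcal H_+,\qquad
\Gamma_\zeta f(\mathbf t)\in\Psi^m\big(S_{\tau(0)}\big)\,\mathcal H_+ .
\]
\end{theorem}

In the language of those papers, $\Gamma_1^{-1}$ is the Coates--Givental operator $\Delta$, and $\Delta S_{\tau(\mathbf t)}\mathcal H_+$ is the tangent space to the fake cone at $J^K(\mathbf t)$. The multiplier attached to $\zeta$ is $\Gamma_\zeta^{-1}\Psi^m(\Gamma_1)$. The local coordinate in \cite{Gi20} is our $q^m$, which explains the rule $z\mapsto m^2z$. The normalization of the multiplier is discussed in Appendix~\ref{a:norm}.

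Put $\sigma=\tau(0)-\tau_X$. By \eqref{e:ST}, the theorem says for $\mathbf t=0$ that
\begin{equation}\label{e:local}
C_\zeta(\sigma)f\ \text{ is regular at every root of unity }\zeta .
\end{equation}

\section{Proofs of the theorems}\label{s:3}

\subsection{Outline of the proof}
We write $A\equiv A'$ if $A-A'$ is regular at $\zeta$. A family of Laurent series indexed by the roots of unity is \emph{negligible} if it has the form $\Psi^m(\sigma'/z)$ for a single $\sigma'=O(Q)$ in $H[\![Q]\!]$. We write $\sim$ for equality of families up to regular and negligible terms. There are four steps.

\noindent\textbf{(1)} The series $f$ is recovered from its class under $\sim$ by the operation $\G$.

\noindent\textbf{(2)} Consequently $(f,\sigma)$ is a fixed point of $\Theta$. Since $\Theta$ contracts the filtration $\F^\bullet$, Theorem~\ref{t:A} follows.

\noindent\textbf{(3)} In low cohomological degree we find explicit rational functions equivalent to $f$. This gives Theorems~\ref{t:C} and~\ref{t:D} and Corollary~\ref{c:E}.

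\noindent\textbf{(4)} A contractible chain of $n-2$ rational curves gives Theorem~\ref{t:B}.

\subsection{Gluing principal parts}

\begin{lemma}\label{l:glue}
Let $F,F'=O(Q)$ be series of rational functions that vanish at $\infty$ and have poles only at roots of unity. Suppose that $F'=O(q^{-2})$ and that, for some $\sigma'=O(Q)$, we have $F'\equiv F-\Psi^m(\sigma'/z)$ at every $\zeta$. Then $F'=\G(F)$ and $\sigma'=\sum_k\Psi^k\rho(F)/k^2$.
\end{lemma}

\begin{proof}
By induction on the degree in $Q$, there is a unique $\rho'$ with $\sigma'=\sum_k\Psi^k\rho'/k^2$. At $\zeta$ we have
\[
\sum_k\frac{\Psi^k\rho'}{k(1-q^k)}\equiv-\sum_{m|k}\frac{\Psi^k\rho'}{k^2z}=-\Psi^m(\sigma'/z).
\]
The left side and $F'-F$ have the same principal parts and vanish at $\infty$, so they are equal. Their coefficients of $q^{-1}$ at $\infty$ are $-\rho'$ and $-\rho(F)$.
\end{proof}

\subsection{A degree argument and the proof of Theorem~\ref{t:A}}
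Write $\sigma_\zeta=\Psi^m(\sigma/z)$, and form $A_\zeta$ from $(f,\sigma)$. Condition \eqref{e:local} says that $f\equiv A_\zeta-\sigma_\zeta$. Lemma~\ref{l:glue}, applied to $F'=f-1$, gives $\Theta(f,\sigma)=(f,\sigma)$.

For any pair $(\tilde f,\sigma)$, with $\tau=\tau_X+\sigma$, we can rewrite \eqref{e:A} as
\begin{equation}\label{e:A2}
A_\zeta=\big(1-U_\zeta^{-1}\Psi^m(T_\tau)U_\zeta\big)e^{\sigma_\zeta}\tilde f-\big((e^{\sigma_\zeta}-1)\tilde f-\sigma_\zeta\big).
\end{equation}
Here $T_\tau-1=O(Q)$, and the second term is at least quadratic in $(\tilde f-1,\sigma)$. Hence $\Theta$ is a $Q$-adic contraction, and $\Theta^k(1,0)$ converges to $(f,\sigma)$.

Suppose that $\tau\in\F^2$ and $p\geq2$. By (V1), the operator $G_\tau$ takes values in $\F^2$, maps $\F^p$ to $\F^{p+1}$ and kills $\F^{n-1}$. Changing $\tau$ by an element of $\F^p$ changes its values by elements of $\F^{p+1}$, and does not change them if $p\ge n-1$. The operator $T_\tau-1$ has the same properties, since each of its terms is composed of multiplications by $D$ and at least one coefficient of $G_\tau$.

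By \eqref{e:A2}, $\Theta$ therefore preserves the set of pairs with $\tilde f-1,\sigma\in\F^2$. In particular,
\begin{equation}\label{e:F2}
f-1\in\F^2,\qquad\sigma\in\F^2 .
\end{equation}
If two such pairs agree modulo $\F^p$, their images agree modulo $\F^{p+1}$, and the images are equal if $p\ge n-1$. (The second term of \eqref{e:A2} changes only by an element of $\F^{p+2}$.) So $\Theta^{n-3}(1,0)$ agrees with $(f,\sigma)$ modulo $\F^{n-1}$, and $\Theta^{n-2}(1,0)=(f,\sigma)$.

To bound the degree, treat the structure constants of the tensors in (V1) as indeterminates fixed by all $\Psi^m$. Put
\[
\omega(j)=\min\{\max(j-1,0),\,n-2\}.
\]
Call a series \emph{admissible} if its component in $H^{2j}(X)$ has degree at most $\omega(j)$ in these indeterminates, for each $j$. Cup product preserves admissibility, because $\omega(i)+\omega(j)\le\omega(i+j)$ for $i+j\le n$. So do the tensors $\GV_\beta[\cdots]$, because in (V1) a nonzero value has $1+\sum\omega(j_i)\le j-1=\omega(j)$. So do $\Psi^m$, $[\ \cdot\ ]_\zeta$ and $\rho$, which are linear and preserve the grading of $H$. Hence $f$ and $\sigma$ are admissible.

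Now allow an input $\mathbf t$. Put $\sigma(\mathbf t)=\tau(\mathbf t)-\tau_X$, $C_1=C_1(\sigma(\mathbf t))$, and $C_\zeta=C_\zeta(\sigma)$ for $\zeta\ne1$. Theorem~\ref{t:GT} and the behavior of $J^K(\mathbf t)$ at $0$ and $\infty$ give
\[
f(\mathbf t)=1+\frac{\mathbf t(q)-\mathbf t(1)}{1-q}+F,\quad F=\sum_\zeta\big[(1-C_\zeta)f(\mathbf t)\big]_\zeta,\quad \rho(F)=-\mathbf t(1).
\]
Consider a fixed order in $(Q,\mathbf t)$. The unknowns of that order enter $F$ only through $[-\sigma(\mathbf t)/z]_1=\sigma(\mathbf t)/(1-q)$. So the last equation determines $\sigma(\mathbf t)$, and the first determines $f(\mathbf t)$, from terms of lower order and by the operations listed above. Thus $f(\mathbf t)$ is admissible and has degree at most $n-2$. Throughout, each factor $\GV_{\beta_i}$ is accompanied by a monomial $Q^{r_i\beta_i}$, so the result is a multiple cover formula. \qed

\subsection{The components in $H^4$ and $H^6$: proof of Theorem~\ref{t:C}}
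Put $p_r=-1/(rz)$ if $m|r$, and $p_r=0$ otherwise. Then
\[
h_r\equiv p_r,\qquad\wp_r\equiv p_r^2,\qquad\wp'_r\equiv2p_r^3 .
\]
By Theorem~\ref{t:GT} and \eqref{e:F2}, there is a regular $\xi\in1+\F^2$ such that
\begin{equation}\label{e:xi}
U_\zeta f=e^{-\sigma_\zeta}\xi+e^{\Psi^m(\tau_X/z)}\,\Psi^m(R_\tau)\,\xi,\qquad\tau=\tau_X+\sigma .
\end{equation}
By Lemma~\ref{l:U}, $U_\zeta=1+c_2/24$ and $\Psi^m(\tau_X/z)=-c_2/(2z)$ modulo $\F^3$. Put
\begin{gather*}
W=\sum\nu_\beta\,\wp_r\,Q^{r\beta},\qquad W_-=\sum\nu_\beta\,p_r^2\,Q^{r\beta}=\Psi^m(Z_2/z^2),\\
V=\sum\nu_\beta\,rh_r\,Q^{r\beta},\qquad V_-=\sum\nu_\beta\,rp_r\,Q^{r\beta},\\
Y=\sum N_\beta\,p_r\,Q^{r\beta}=-\Psi^m(G_0/z).
\end{gather*}
The $H^4$-component of \eqref{e:xi} is
\[
f_2+c_2/24=\xi_2-(\sigma_\zeta)_2+W_- .
\]
Thus $f_2\sim W$. Lemma~\ref{l:glue} gives $f_2=\G(W)=W+V$, as claimed, and $(\sigma_\zeta)_2=-V_-$. Hence
\begin{equation}\label{e:xi2}
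\xi_2=(W-W_-)+(V-V_-)+c_2/24 .
\end{equation}

By (V2), a term of $\Psi^m(R_\tau)\xi$ that survives modulo $\F^4$ has at most one input from $\F^2$, and this input lies in $H^4(X)$. The string equation then gives, modulo $\F^4$,
\begin{equation}\label{e:R}
\begin{split}
\Psi^m(R_\tau)\xi&=\Psi^m(R_0)(1+\eta),\\
\eta&=\xi_2-\Psi^m(\tau_2/z)=W-W_-+V+c_2\Big(\frac1{24}+\frac1{2z}\Big).
\end{split}
\end{equation}
Since $R_0=-G_0/z+O(z^{-2})$, the $H^6$-component of \eqref{e:xi} yields
\begin{equation}\label{e:f3}
f_3\sim-\Psi^m(Z_3/z^3)+Y(W-W_-)+YV+Yc_2\Big(\frac1{24}+\frac1{2z}\Big).
\end{equation}

We evaluate the first two terms. Lemma~\ref{l:Z3} gives
\begin{align*}
-\Psi^m(Z_3/z^3)={}&\sum\Big(\lambda_\beta\,p_r^3+e_\beta\,p_r^2\sum_{s<r}p_s\Big)Q^{r\beta}\\
&-\sum_{r>s}M_{\alpha,\beta}\,p_rp_sp_{r-s}\,Q^{r\alpha+s\beta}.
\end{align*}
Lemmas~\ref{l:resum} and~\ref{l:poles} give
\begin{align*}
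Y(W-W_-)\sim{}&\sum_{r>s}M_{\alpha,\beta}\,(p_rp_sp_{r-s}-w_{r,s})\,Q^{r\alpha+s\beta}-\sum M_{\alpha,\beta}\,\frac{p_r}{12}\,Q^{r(\alpha+\beta)}\\
&+\sum e_\beta\Big(\wp_r\sum_{s<r}\big(h_s-\tfrac12\big)-p_r^2\sum_{s<r}p_s+\frac{p_r}{24}\Big)Q^{r\beta}.
\end{align*}
We have dropped the last term of Lemma~\ref{l:poles}(c), whose contribution is the negligible family $\Psi^m\big(\sum e_\beta Q^{r\beta}/(24z)\big)$.

In the sum \eqref{e:f3}, the terms $p_rp_sp_{r-s}$ and $p_r^2p_s$ cancel. The total coefficient of $p_rQ^{r\beta}/24$ is $e_\beta-2\sum M_{\alpha,\beta-\alpha}+N_\beta c_2$, which vanishes by \eqref{e:e}. Since $p_r/z=-rp_r^2$, we are left with
\begin{align*}
f_3\sim{}&\sum\Big(\frac12\lambda_\beta\,\wp'_r-\frac12N_\beta c_2\,r\wp_r+e_\beta\,\wp_r\sum_{s<r}\big(h_s-\tfrac12\big)\Big)Q^{r\beta}\\
&-\sum_{r>s}M_{\alpha,\beta}\,w_{r,s}\,Q^{r\alpha+s\beta}+YV .
\end{align*}
By Lemma~\ref{l:uv}, we may replace $YV$ by $\sum N_\alpha\nu_\beta\,u_{r,s}Q^{r\alpha+s\beta}$.

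Now apply Lemma~\ref{l:glue}. All terms are $O(q^{-2})$ except those containing $\wp'_1=-q^{-1}+\cdots$ and $\wp_1=q^{-1}+\cdots$. On $H^6(X)$ the operator $\Psi^r/r$ carries the factor $r^2$. So $\G$ replaces $\wp'_r$ by $-b_r$ and $r\wp_r$ by $ra_r$. Eliminating $N_\beta c_2$ by \eqref{e:e} gives the stated formula for $f_3$. \qed

\subsection{Fourfolds: proofs of Theorem~\ref{t:D} and Corollary~\ref{c:E}}
Let $n=4$. By (V2), equation \eqref{e:R} now holds exactly. For $\phi\in H^4(X)$ the dilaton equation gives $R_0\phi=-G_0\phi/z-Z_2\phi/z^2$. The identity $\int_X(S_0(z)1)(S_0(-z)1)=0$ gives $Z_4=-Z_2^2/2$. The top component of \eqref{e:xi} is therefore
\[
f_4+\frac{c_2f_2}{24}\sim\frac12V_-^2+V_-\xi_2-\frac12W_-^2-W_-\eta-\frac{c_2W_-}{2z}.
\]
Insert \eqref{e:xi2} and \eqref{e:R}. As $V-V_-$ and $W-W_-$ are regular, we obtain
\[
f_4+\frac{c_2f_2}{12}\sim\frac12(V+W)^2-W^2-2W_-V+c_2\Big(\frac V{12}-\frac{W_-}z\Big).
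\]
The left side integrates to $\chi(X,f-1)$. On the right, the first two terms are $O(q^{-2})$. By Lemma~\ref{l:uv}, we may replace $2W_-V$ by $\sum\nu_\alpha\nu_\beta\,v_{r,s}Q^{r\alpha+s\beta}$, which is also $O(q^{-2})$. The last term has the same principal parts as
\[
\sum c_2\nu_\beta\Big(\frac{rh_r}{12}+\frac{r\wp'_r}2\Big)Q^{r\beta}.
\]
For this series $\rho=-\frac7{12}\sum c_2\nu_\beta Q^\beta$. So $\G$ changes the bracket to
\[
\frac{rh_r}{12}+\frac{r\wp'_r}2-\frac7{12}r^3h_r=-\frac12\Big(rb_r+\binom{r+1}3h_r\Big).
\]
Lemma~\ref{l:glue} now proves Theorem~\ref{t:D}.

For the corollary, write
\[
\chi(X,E\otimes(f-1))=f_2\cdot\ch_2E+f_3\cdot c_1E+\chi(X,f-1)\rk E .
\]
Eliminate $\nu_\beta\cdot\ch_2E$ using the definition of $\chi_\beta(E)$. Eliminate $\nu_\beta\cdot c_2$ and $\nu_\alpha\cdot\nu_\beta$ using \eqref{e:KP}, and note that $\varepsilon_\beta=2\chi_\beta(\OO)$. The resulting coefficients are integers, for three reasons. First, $(a_r-b_r)/2$ and $d_r-a_r/2$ lie in $\mathbb Z[\![q]\!]$. Second, with $k_\beta=\frac12\sum m_{\alpha,\beta-\alpha}$, we have $\frac12\nu_\beta\cdot c_2=k_\beta-\chi_\beta(\OO)$, and $k_\beta$ is a sum of numbers in our list. Third, the terms $\frac12a_ra_s$ occur in equal pairs unless $(\alpha,r)=(\beta,s)$, and in that case we use $\frac12\nu_\beta^2=\frac12m_{\beta,\beta}+\chi_\beta(\OO)$.

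The $m_{\alpha,\beta}$ are integers by \eqref{e:KP}, Poincar\'e duality and \cite{IP}. For the other numbers we use induction on the degree, counting $m_{\alpha,\alpha'}$ as having class $\alpha+\alpha'$. We have $u_{1,1}=w_{1,1}=2d_1=a_1$ and $a_1^2-2\wp_1^2-2v_{1,1}=b_1-\wp_1^2$. So the numbers of class $\beta$ contribute
\[
\chi_\beta(E)\,a_1+(\lambda_\beta\cdot c_1E)\,\frac{a_1-b_1}2+\rk E\,\big(\chi_\beta(\OO)(b_1-a_1)-k_\beta\,\wp_1^2\big)
\]
to the coefficient of $Q^\beta$. This series lies in $\mathbb Z[\![q]\!]$, by the induction hypothesis and the integrality of quantum $K$-invariants. For $E=\OO$, the coefficients of $q^0$ and $q^2$ show that $\chi_\beta(\OO)$ and $k_\beta$ are integers. Hence so is $\frac12m_{\alpha,\alpha}$ if $\beta=2\alpha$. For general $E$, the coefficients of $q^0$ and $q^1$ then show that $\chi_\beta(E)$ and $\lambda_\beta\cdot c_1E$ are integers. \qed

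\subsection{Conclusion: proof of Theorem~\ref{t:B}}
Give $z$ degree $1$ and $H^{2j}(X)$ degree $j$. Then $S_0$ is homogeneous of degree $0$, while $U_1-1$, $\xi-1$, $\tau_X/z$ and each insertion of $\tau\in\F^2$ raise the degree. By \eqref{e:xi}, the degree $0$ part of the expansion of $f$ at $q=1$ is $S_01$. It is therefore enough to find a suitable class $\beta$ that occurs in $Z_{n-1}$.

Let $l=n-2$. On $\mathbb P^{n+1}$ choose general forms $x,t_1,\dots,t_l$ of degree $1$, $t_0$ of degree $4$, and $y$ of degree $n+1$. Their divisors have simple normal crossings. Consider the anticanonical hypersurface
\[
X_0=\{xy=t_0t_1\cdots t_l\}.
\]
By Bertini's theorem and transversality, it is smooth away from $x=y=0$. Near a point where $x=y=0$ and exactly the $t_i$ with $i\in I$ vanish, it is the product of $\{xy=\prod_{i\in I}t_i\}$ with a smooth germ. Blowing up in turn the strict transforms of the divisors $\{x=t_i=0\}$, $i=0,\dots,l$, gives the standard small resolution $X\to X_0$. Thus $X$ is a projective Calabi--Yau $n$-fold, and the fiber over the point above is a chain of $|I|-1$ rational curves.

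Let $E_i$ and $E_i'$ be the strict transforms of $\{x=t_i=0\}$ and $\{y=t_i=0\}$. To a contracted class $\beta$ attach the vector $\mathbf k(\beta)=(E_i\cdot\beta)_{0\le i\le l}$. Its entries have sum zero, and $E_i'\cdot\beta=-E_i\cdot\beta$. If $\beta$ is represented in the fiber above, then $\mathbf k(\beta)$ is supported on $I$.

Suppose that $\mathbf k(\beta)$ has at least three nonzero entries. Then stable maps of class $\beta$ lie over the locus $|I|\ge3$, which has dimension at most $n-4$. The image of $\M_{0,k}(X,\beta)$ in $X^k$ has dimension at most $n-4+k$, so all primary GW invariants of class $\beta$ vanish. The same holds for the classes $\beta/r$, and hence $\GV_\beta=0$. So a contracted class with nonzero GV invariants has a vector with only two nonzero entries, and these are opposite.

Take $\mathbf k=(-l,1,\dots,1)$. No proper nonempty set of its entries has sum zero, and a graph with $l+1$ vertices and fewer than $l$ edges is disconnected. So $\mathbf k$ is not a combination of fewer than $l$ such vectors. Effective summands of a contracted class are contracted. It remains only to show that some contracted $\beta$ with $\mathbf k(\beta)=\mathbf k$ occurs in $Z_{n-1}$.

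The stable maps in these classes lie over the $4(n+1)$ points where $x$, $y$ and all $t_i$ vanish. Near each of these fibers, $X$ is isomorphic to the toric small resolution $X'$ of $\{xy=t_0\cdots t_l\}\subset\mathbb C^{n+1}$, whose toric divisors $\Delta$ are the $E_i$ and $E_i'$. The equivariant $I$-function of $X'$ is
\[
1+\sum_\beta Q^\beta\prod_\Delta\frac{\prod_{j\le0}(\Delta-jz)}{\prod_{j\le\Delta\cdot\beta}(\Delta-jz)} .
\]
Each nonzero entry of $\mathbf k(\beta)$ contributes a factor $O(z^{-1})$, so this series is $1+O(z^{-2})$. By the toric mirror theorem \cite{CCIT}, it equals $S_01$. Its coefficient in the class with vector $\mathbf k$ is
\[
\pm\frac1l\,E_0E_1'\cdots E_l'\;z^{-(n-1)}+O(z^{-n}).
\]
The intersection $E_0E_1'\cdots E_l'$ is the first curve of the central chain, on which $E_0$ has degree $-1$. Pairing with $E_0$ gives $\langle E_0\psi^{n-3}\rangle^H=\pm1/l$ on $X'$. Hence the sum of $\langle E_0\psi^{n-3}\rangle^H_{0,1,\beta}$ over the contracted classes of $X$ with $\mathbf k(\beta)=\mathbf k$ is $\pm4(n+1)/l\ne0$. \qed

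\section{Some computations at roots of unity}\label{s:4}

This section contains the identities quoted in Section~\ref{s:3}.

\begin{lemma}\label{l:U}
Modulo $\F^3$ we have $\tau_X=-c_2/2$ and $U_\zeta=1+c_2/24$.
\end{lemma}

\begin{proof}
Since $c_1=0$, we have $\sum x^2/2=\ch_2=-c_2$. The first claim follows from $\log\frac{1-e^{-y}}y=-\frac y2+\frac{y^2}{24}+\cdots$. The coefficient of $\ch_2$ in $\log U_\zeta$ is
\[
\sum_{l=1}^m\sum_{k\ge1}\frac{(-1)^kB_k(l/m)}{k!}(mz)^{k-1}\gamma_l^{(k+1)}(0).
\]
For $l<m$ we have $\gamma_{m-l}''(x)=\gamma_l''(-x)$ and $B_k(1-l/m)=(-1)^kB_k(l/m)$. So the substitution $l\mapsto m-l$ changes the sign of these terms, and their sum is zero. For $l=m$, the function $\gamma_m''$ is even and $B_k(1)=0$ for odd $k\geq3$. Only $k=1$ remains, and it contributes $-1/24$.
\end{proof}

\begin{lemma}\label{l:resum}
For any scalars $\Phi(\alpha,r;\beta,s)$,
\begin{multline*}
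\sum N_\alpha\nu_\beta\,\Phi(\alpha,r;\beta,s)\,Q^{r\alpha+s\beta}\\
=\sum M_{\alpha,\beta}\,\widetilde\Phi\,Q^{r\alpha+s\beta}+\sum e_\beta\,Q^{r\beta}\sum_{s+t=r}\Phi(\beta,s;\beta,t),
\end{multline*}
where
\[
\widetilde\Phi=\Phi(\alpha,r;\beta,s)-
\begin{cases}
\Phi(\alpha,r-s;\alpha+\beta,s)+\Phi(\alpha+\beta,s;\alpha,r-s),&r>s,\\
0,&r=s,\\
\Phi(\alpha+\beta,r;\beta,s-r),&r<s.
\end{cases}
\]
\end{lemma}

\begin{proof}
Solve \eqref{e:M} for $N_\alpha\nu_\beta$, substitute, and rename the indices of each $M$ as $(\alpha,\beta)$. The terms $M_{\alpha,\beta-\alpha}$ and $M_{\beta,\alpha-\beta}$ produce the case $r>s$. The term $M_{\alpha-\beta,\beta}$ produces the case $r<s$.
\end{proof}

\begin{lemma}\label{l:Z3}
We have
\[
Z_3=\sum\Big(\frac{\lambda_\beta}{r^3}+\frac{e_\beta}{r^2}\sum_{s<r}\frac1s\Big)Q^{r\beta}-\sum_{r>s}\frac{M_{\alpha,\beta}}{rs(r-s)}\,Q^{r\alpha+s\beta}.
\]
\end{lemma}

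\begin{proof}
By \eqref{e:qde}, $(D-z\theta)^2S_01=S_0(D*D)$, where $*$ is the small quantum product. The components in $H^4(X)$ and $H^6(X)$ give $D*D=D^2+\theta^2Z_2$ and
\[
\theta^2Z_3=G_0D^2-2D\,\theta Z_2+G_0\,\theta^2Z_2 .
\]
Apply Lemma~\ref{l:resum} to the last term, with $\Phi=|\beta|^2/r$. Then $\widetilde\Phi=0$ for $r<s$ and $\widetilde\Phi=|\beta|^2/r$ for $r=s$. For $r=s+t$,
\[
\widetilde\Phi=\frac{|\beta|^2}r-\frac{|\alpha+\beta|^2}t-\frac{|\alpha|^2}s=-\frac{|r\alpha+s\beta|^2}{rst}.
\]
The coefficient of $e_\beta Q^{r\beta}$ is $|\beta|^2\sum_{s<r}1/s$. By \eqref{e:lambda}, the terms with $r=s$ combine with $G_0D^2-2D\,\theta Z_2$ to give $\sum|\beta|^2\lambda_\beta Q^{r\beta}/r$. Now invert $\theta^2$.
\end{proof}

\begin{lemma}\label{l:poles}
Let $\Phi(r,s)=p_r(\wp_s-p_s^2)$. At every root of unity the following hold.
\begin{enumerate}
\item[(a)] $\Phi(r,s)\equiv\Phi(r,s-r)$ for $r<s$, and $\Phi(r,r)\equiv-p_r/12$.
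\item[(b)] $\Phi(r,s)-\Phi(t,s)-\Phi(s,t)\equiv p_rp_sp_t-w_{r,s}$ for $r=s+t$.
\item[(c)] $\displaystyle\sum_{s+t=r}\Phi(s,t)\equiv\wp_r\sum_{s<r}\big(h_s-\tfrac12\big)-p_r^2\sum_{s<r}p_s+\frac{p_r}{24}-\frac{mr\,p_r}{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\wp_s-p_s^2$ is regular. Its value at $z=0$ is $-1/12$ if $m|s$, and $\zeta^s/(1-\zeta^s)^2$ otherwise. This proves (a).

(b) If $m$ divides none of $r,s,t$, both sides are regular. If it divides exactly one, the poles are simple. The residues agree because $q^rh_sh_t=-\wp_s$ when $q^r=1$, $q^rh_rh_s=\wp_s$ when $q^t=1$, and $q^rh_rh_t=\wp_t$ when $q^s=1$. If $m$ divides all three, then
\begin{align*}
-w_{r,s}&=\frac1{8\sinh\frac{rz}2\sinh\frac{sz}2\sinh\frac{tz}2}\equiv\frac1{rst\,z^3}-\frac{r^2+s^2+t^2}{24\,rst\,z}\\
&=-p_rp_sp_t-\frac{p_r-p_s-p_t}{12},
\end{align*}
as required.

(c) If $m\nmid r$, both sides are $\equiv\wp_r\sum_{s<r}p_s$. Suppose that $m|r$. The left side is then $\equiv-\frac1{12}\sum_{s<r}p_s$. Consider the regular series $\sum_{s<r}(h_s-\frac12-p_s)$. By the symmetry $s\mapsto r-s$, it vanishes at $z=0$. By the same symmetry and $\sum_{l=1}^{m-1}\zeta^l/(1-\zeta^l)^2=(1-m^2)/12$, its derivative at $z=0$ is
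\[
\frac r2\Big(\frac rm\cdot\frac{1-m^2}{12}-\frac{r/m-1}{12}\Big)=\frac{r(1-mr)}{24}.
\]
Since $\wp_r=p_r^2-\frac1{12}+O(z^2)$, we get
\[
\wp_r\sum_{s<r}\big(h_s-\tfrac12\big)\equiv\Big(p_r^2-\frac1{12}\Big)\sum_{s<r}p_s-\frac{(1-mr)\,p_r}{24},
\]
which is the claim.
\end{proof}

\begin{lemma}\label{l:uv}
The functions $u_{r,s}$ and $v_{r,s}$ are $O(q^{-2})$ at $\infty$. For fixed $\alpha,\beta$ and for $\phi\in H^6(X)$, $\phi'\in H^8(X)$,
\begin{align*}
\phi\sum_{r,s}s\,p_rh_s\,Q^{r\alpha+s\beta}&\sim\phi\sum_{r,s}u_{r,s}\,Q^{r\alpha+s\beta},\\
\phi'\sum_{r,s}2s\,p_r^2h_s\,Q^{r\alpha+s\beta}&\sim\phi'\sum_{r,s}v_{r,s}\,Q^{r\alpha+s\beta}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Pi=\sum_{0\le j<r}q^{sj}$. If $m|r$, then
\[
sh_s=\frac{s\,\Pi}{1-e^{rsz}}=\Pi\Big(p_r+\frac s2-\frac{s^2rz}{12}+O(z^3)\Big).
\]
Consequently
\[
s\,p_rh_s\equiv\Pi\Big(\wp_r+\frac s2h_r\Big),\qquad
2s\,p_r^2h_s\equiv\Pi\Big(\wp'_r+s\wp_r+\frac{s^2}6h_r\Big).
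\]
These congruences also hold for $m\nmid r$, since then all terms are regular. Moreover $\Pi h_r=(1-q^{rs})h_rh_s\equiv gh_g$.

For a fixed class $\beta'$ and a coefficient in $H^{2j}(X)$, the series $\sum_gg^{j-1}h_gQ^{g\beta'}$ is $\sim0$, as in the proof of Lemma~\ref{l:glue}. Group the pairs $(r,s)$ according to $(r/g,s/g)$. It follows that the terms containing $\Pi h_r$ may be dropped, and so may the terms containing $h_g$ in the definitions of $u$ and $v$.

Let $\pi(i)=i$ in the first case and $\pi(i)=i(i+s)$ in the second. What remains on the left is $\Pi\sum_{i\ge0}\pi(i)q^{ri}$. It differs by a polynomial from
\[
\sum_{k\ge0}\kappa(k)q^k,\qquad\kappa(k)=\sum_{0\le j<r,\ ri+sj=k}\pi(i).
\]
This proves the two equivalences.

Since $\kappa$ is a quasi-polynomial on $\mathbb Z$, the expansion of the last series at $\infty$ is $-\sum_{k<0}\kappa(k)q^k$. If $g>1$, then $\kappa(-1)=0$ and $h_g=O(q^{-2})$. If $g=1$, the unique solution of $ri+sj=-1$ with $0\le j<r$ has $i=-\iota$. Then $\kappa(-1)=\pi(-\iota)$, and the term $-\pi(-\iota)h_1$ in $u$ or $v$ cancels the coefficient of $q^{-1}$.
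\end{proof}

\appendix

\section{The normalization in Theorem~\ref{t:GT}}\label{a:norm}

The multiplier attached to $\zeta\neq1$ appears in print in forms that differ by a multiplicative characteristic class independent of $z$. For example, the exponential in \cite[Theorem~1]{Gi20}, expanded literally, also contains factors with $l=0$, whereas the products in \eqref{e:Gamma} start at $l=1$. Our formulas are sensitive to this. We therefore check that \eqref{e:Gamma} is the only possible normalization for the $J$-function of Section~\ref{s:1}.

Let $X=\mathbb P^N$, let $D=x$ be the hyperplane class, and put $\mathcal D=x-z\theta$. By \cite{GL} and \cite{Gi96},
\[
f=\sum_{d\ge0}\frac{Q^d}{\prod_{l=1}^d(1-e^{-x}q^l)^{N+1}},\qquad
S_01=\sum_{d\ge0}\frac{Q^d}{\prod_{l=1}^d(x-lz)^{N+1}} .
\]
As a series in $x$, $\Gamma_\zeta$ satisfies
\[
\frac{\Gamma_\zeta(x)}{\Gamma_\zeta(x-mz)}=\Big(\frac{\prod_{l=1}^m(1-e^{-x}q^l)}{m(x-mz)}\Big)^{N+1}.
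\]
Sorting $d$ by its residue $j$ modulo $m$, we find
\[
\Gamma_\zeta f=\sum_{j=0}^{m-1}Q^j\prod_{l=1}^j\big(1-e^{-\mathcal D}q^l\big)^{-N-1}\,\Gamma_\zeta(\mathcal D)\,\Psi^m(S_01).
\]
The ratio $\Gamma_\zeta/\Psi^m(\Gamma_1)$ is regular. Hence $\Gamma_\zeta f$ is obtained from $\Psi^m(\Gamma_1f)$ by applying a power series in $Q$, $z$ and $\mathcal D$. By the quantum differential equation, $\mathcal D$ preserves the module $\mathcal T=\Psi^m(S_{\tau(0)})\mathcal H_+$. So $\Gamma_\zeta f\in\mathcal T$, in agreement with Theorem~\ref{t:GT}. Reduction modulo $Q$ shows that the elements $\mathcal D^k(\Gamma_\zeta f)$ generate $\mathcal T$.

Suppose that also $c\,\Gamma_\zeta f\in\mathcal T$ for a class $c\in H$. Then $c$ preserves $\mathcal T$, so $\Psi^m(T_\tau)\,c\,\Psi^m(T_\tau)^{-1}$ is regular, where $\tau=\tau(0)$. As $T_\tau=1+G_\tau/z+O(z^{-2})$, the class $c$ commutes with $\Psi^m(G_\tau)$. The coefficient of $Q^m$ in this operator sends $x^N$ to a unit of $H$, because exactly one line passes through two points. Hence $c$ is a scalar. Since $N$ is arbitrary, no nonconstant multiplicative class can be inserted in Theorem~\ref{t:GT}.

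\end{document}
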